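# Unquenching Effects of the Pion Cloud in Light Mesons: Exact Ward–Takahashi Identities and Chiral Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the rainbow-ladder scheme with quark loops in the gluon polarisation. The quark self-energy receives a pion loop, and the Bethe–Salpeter kernel receives pion exchange and two-pion intermediate states. Existing kernels of this type preserve either the vector or the axialvector Ward–Takahashi identity. We give one in closed form which preserves both, at finite total momentum and quark mass, and whose exchanged pion has the mass of the bound state. For regular solutions we derive the following results to all orders in the pion-quark coupling. The scalar part of the quark propagator and the product $f_\pi^2m_\pi^2$ carry the condensate logarithm of chiral perturbation theory without any adjustment. Once a single contact term is matched, $f_\pi$ and $m_\pi$ have the correct logarithms separately. The vector channel obeys elastic two-pion unitarity with unit pion charge.

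## I. Introduction

Dynamical quarks affect the light mesons of QCD in two ways. They screen the gluon, and they allow a quark to emit and reabsorb pions. The second mechanism makes the $\rho$ meson a resonance and makes observables non-analytic in the quark mass. Chiral perturbation theory fixes the leading non-analytic terms [1], but it does not resolve the quarks. The Schwinger–Dyson equations [SDEs] and the Bethe–Salpeter equation [BSE] do resolve them, at the price of a truncation.

Such a truncation has to respect the axialvector Ward–Takahashi identity [AXWTI], which makes the pion a Goldstone boson [2,3], and the vector identity [VWTI], which expresses charge conservation. Fischer, Watson and Cassing [4] included the screening of the gluon in accordance with the AXWTI and found small effects on meson masses. Their scheme contains no pion cloud and no decays.

The pion cloud was introduced by Fischer, Nickel and Wambach [5], with a kernel shown to satisfy the AXWTI for $P^2\to0$ in the chiral limit. It was developed further in Ref. [6]. Two-pion graphs subsequently gave the $\rho$ a width [7,8,9], and such kernels are now applied to the hadronic vacuum polarisation [10]. The decay graphs have also been obtained from the 4PI effective action and evaluated with rainbow-ladder quarks and pions [11].

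These kernels have a known defect. As stated in Refs. [8,9], one may arrange for either the AXWTI or the VWTI, but not for both. Complete differentiation of an $n$PI action does preserve both identities [2,12], but this guarantee does not extend to a kernel in which the four-quark function has been replaced by a pion pole. One can instead retain the whole ladder sum, as in the $1/N_c$ kernel also written down in Ref. [5]. In a self-consistent solution the exchanged pion then differs from the bound state and is not massless in the chiral limit. This is familiar from the Nambu–Jona-Lasinio model [13], where the chiral logarithms are recovered at first order in $1/N_c$ [14].

Our first aim is to remove this defect. We keep a pion-loop self-energy of the form used in Ref. [5] and keep the pion graphs with their true isospin factors. We then supply the missing part of the kernel explicitly. The strategy of solving the identities for a missing part was used by Qin and Roberts for dressed quark-gluon vertices [15]. Here the added part must also leave the pion pole and the two-pion cut untouched.

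Our second aim is to derive the low-energy unquenching effects of the resulting system without expanding in the pion-quark coupling or in $1/N_c$.

Section II defines the propagator equations, and section III constructs the kernel. The chiral logarithms and the unitarity relations are derived in section IV, and section V concludes. Two appendices treat the two-pion graphs and the analytic structure of the kernel. The work is entirely analytical: we derive properties of solutions under the assumptions of section IV A and do not solve the equations numerically.

## II. Unquenched propagators

We work in Euclidean space with Hermitian Dirac matrices and write $\int_k=\int d^4k/(2\pi)^4$. The up and down quarks have a common mass $m$ and the propagator

$$
S(p)=\frac1{i\gamma\cdot p\,A+B}=S_V(p)+\sigma_S(p^2),\qquad S_V=-i\gamma\cdot p\,\sigma_V .\tag{1}
$$

With $W=p^2A^2+B^2$ one has $\sigma_V=A/W$, $\sigma_S=B/W$ and

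$$
\gamma_5S\gamma_5=S^{-1}/W,\qquad S^{-2}=2BS^{-1}-W .\tag{2}
$$

### A. Quark loops in the gluon polarisation

For the Yang–Mills sector we adopt the phenomenological model of Ref. [4],

$$
\Delta(q^2)=\frac{\Delta^0(q^2)}{1+g^2\Delta^0(q^2)\,q^2\,[\Pi_g(q^2)-\Pi_g(\mu^2)]},\qquad
g^2\Delta^0=4\pi^2d\,\frac{q^2}{\omega^2}e^{-q^2/\omega^2},\tag{3}
$$

$$
\Pi_g(q^2)=\frac43\sum_{i=u,d,s}\int_k\sigma_V^i(k^2)\,\sigma_V^i((k-q)^2)
\left[\frac{k^2}{q^2}-4\frac{(k\cdot q)^2}{q^4}+3\frac{k\cdot q}{q^2}\right].\tag{4}
$$

It will be important that the quark loop involves only $\sigma_V$. With $T_{\mu\nu}$ the transverse projector, the rainbow self-energy is given by the linear map

$$
\Sigma_g[X](p)=\frac43\int_kg^2\Delta((p-k)^2)\,T_{\mu\nu}(p-k)\,\gamma_\mu X(k)\gamma_\nu .\tag{5}
$$

### B. The pion cloud

A pion with propagator $D(q)=1/(q^2+M^2)$ couples to light quarks of momenta $p$ and $k$ through the vertex $i\gamma_5\tau^aE(\frac{p+k}2)$. This gives a second linear map,

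$$
\Sigma_\pi[X](p)=3\int_kD(p-k)\,E^2\!\left(\tfrac{p+k}2\right)\gamma_5X(k)\gamma_5 .\tag{6}
$$

The quark SDEs are

$$
S^{-1}=i\gamma\cdot p+m+\Sigma,\quad \Sigma=\Sigma_g[S]+\Sigma_\pi[S],\qquad
S_s^{-1}=i\gamma\cdot p+m_s+\Sigma_g[S_s].\tag{7}
$$

The pion data are fixed by the conditions

$$
E(k)=B_0(k^2)/F,\qquad M=m_\pi .\tag{8}
$$

Here $B_0$ and $F$ are the function $B$ and the pion decay constant of the same coupled system at $m=0$, and $m_\pi$ is the mass obtained from its BSE. Our normalisation corresponds to a physical $f_\pi$ of about 92 MeV. The fall-off of $E$ makes the pion loops finite. We shall treat $m$ and $M$ as independent parameters and impose $M=m_\pi$ at the end.

## III. The Bethe–Salpeter Equation

Let $k_\pm=k\pm P/2$ and $S_\pm=S(k_\pm)$. In an isovector channel, with the isospin matrix removed, the inhomogeneous BSE reads

$$
\Gamma=\Gamma^{(0)}+K\chi,\qquad \chi=G_0\Gamma\equiv S_+\Gamma S_- .\tag{9}
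$$

Equivalently $\chi=G\Gamma^{(0)}$, where $G^{-1}=G_0^{-1}-K$. We use the bilinear bracket

$$
\langle X|Y\rangle=\int_k\mathrm{tr}\,[X(k;-P)\,Y(k;P)]\tag{10}
$$

with a Dirac trace. A kernel is called symmetric if $\langle X|KY\rangle=\langle KX|Y\rangle$, a property which $G_0$ has.

The changes of the propagator under local vector and axial rotations are proportional to

$$
g_V=S_--S_+,\qquad g_A=S_+\gamma_5+\gamma_5S_- .\tag{11}
$$

With $\Sigma_\pm=\Sigma(p_\pm)$, the VWTI and the AXWTI are the requirements

$$
Kg_V=\Sigma_+-\Sigma_-,\qquad Kg_A=\Sigma_+\gamma_5+\gamma_5\Sigma_- .\tag{12}
$$

By Eq. (7) they are equivalent to

$$
G^{-1}g_V=i\gamma\cdot P,\qquad G^{-1}g_A=i\gamma\cdot P\gamma_5+2m\gamma_5 .\tag{13}
$$

We begin with the graphs. Gluon and pion exchange give

$$
K_g\chi=-\Sigma_g[\chi],\qquad
(K_t\chi)(p)=\int_kD(p-k)\,E_+E_-\,\gamma_5\chi(k)\gamma_5 ,\tag{14}
$$

where $E_\pm=E(\frac{p+k\pm P}{2})$ and we have used $\tau^b\tau^a\tau^b=-\tau^a$. The box and crossed box with two intermediate pions are evaluated in appendix A:

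$$
K_2=-\frac{2N_c}{Z^2}\int_qD(q_+)D(q_-)\,|t_q\rangle\langle t_q| ,\qquad t_q=u_q-u_{-q},\tag{15}
$$

$$
u_q(p)=E\!\left(p-\tfrac q2+\tfrac P4\right)E\!\left(p-\tfrac q2-\tfrac P4\right)\gamma_5S(p-q)\gamma_5 .\tag{16}
$$

The constant $Z$ normalises the amplitude $E$ in these graphs to unit charge. To define it, note that $\langle t_q|g_V\rangle$ is a scalar which is odd in $q$. It is therefore an odd function of $q\cdot P$ at fixed $q^2$ and $P^2$, and we can write

$$
N_c\langle t_q|g_V\rangle=2\,q\cdot P\;z(q,P),\qquad Z=z(q,0)\big|_{q^2=-M^2},\tag{17}
$$

with $z$ regular and even in $q$.

We also allow one axialvector contact term,

$$
K_c=c\,\xi\,|a_\mu\rangle\langle a_\mu| ,\qquad
\xi=\frac{M^2}{16\pi^2F^2}\ln\frac{M^2}{\Lambda^2},\tag{18}
$$

where $\Lambda$ is a fixed scale. The number $c$ and the rapidly falling, $P$-independent function $a_\mu(k)$ are given in Eq. (37) in terms of the chiral-limit solution. This is not circular, since $\xi=0$ in that limit. The present section holds for any $c$.

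All four terms are symmetric. Their sum $K^{(0)}=K_g+K_t+K_2+K_c$ misses Eq. (12) by the residuals

$$
r_V=\Sigma_+-\Sigma_--K^{(0)}g_V,\qquad r_A=\Sigma_+\gamma_5+\gamma_5\Sigma_--K^{(0)}g_A .\tag{19}
$$

The gluon terms cancel in both residuals. Furthermore, every bracket used below vanishes if it contains an odd number of factors $\gamma_5$. The reason is that after integration at most three vectors or free indices are available to saturate the $\epsilon$-tensor. Hence $K_2g_A=K_cg_V=0$, and

$$
r_A=\int_kD(p-k)\left[(3E_+^2-E_+E_-)\gamma_5S_++(3E_-^2-E_+E_-)S_-\gamma_5\right]-K_cg_A .\tag{20}
$$

At $P=0$ this equals $4\gamma_5\int_kDE^2\sigma_S$, which is not zero. The graphs alone thus violate the AXWTI, and rescaling $K_t$ to cure this would change the residue of the pion pole.

For $r_V$ we use Eq. (17) together with $2q\cdot P\,D(q_+)D(q_-)=D(q_-)-D(q_+)$. Since $z\,t_q$ is odd in $q$, the two resulting terms contribute equally. After a shift of $q$ we obtain

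$$
\begin{aligned}
r_V={}&\int_kD(p-k)\,\gamma_5\left[(3E_+^2+E_+E_-)S_+-(3E_-^2+E_+E_-)S_-\right]\gamma_5\\
&+\frac4{Z^2}\int_qD(q)\,z(q_+,P)\,t_{q_+}(p).
\end{aligned}\tag{21}
$$

As a check on the factors, the two lines cancel for constant $E$ and $z=1$.

In Eqs. (20) and (21) each integral contains a single pion propagator, and its argument does not involve $P$. The residuals therefore have no two-pion cut. Since $r_V$ vanishes at $P=0$, we also have

$$
r_V=P_\mu r_\mu,\qquad r_\mu(p;P)=\int_0^1d\alpha\;\frac{\partial r_V}{\partial P_\mu}(p;\alpha P),\tag{22}
$$

where $r_\mu$ has neither this cut nor a pole at $P^2=0$.

Next we introduce two functions which measure how much of a local rotation a given $\chi$ contains. With $w(k)=e^{-k^2/\Lambda^2}$, let

$$
\ell=\frac{\gamma_5w}{n_A(P^2)},\qquad \ell_\mu=\frac{i\gamma_\mu w}{n_V(P^2)},\qquad
\langle\ell|g_A\rangle=1,\qquad\langle\ell_\mu|g_V\rangle=P_\mu .\tag{23}
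$$

The last two conditions define $n_A$ and $n_V$, whose zeros are excluded in appendix B. We also define $v(P^2)$ by $\langle r_\mu|g_V\rangle=P_\mu v(P^2)$. Our kernel is

$$
\boxed{\begin{aligned}
K&=K_g+K_t+K_2+K_c+K_A+K_V,\\
K_A&=|r_A\rangle\langle\ell|+|\ell\rangle\langle r_A|-\langle r_A|g_A\rangle\,|\ell\rangle\langle\ell|,\\
K_V&=|r_\mu\rangle\langle\ell_\mu|+|\ell_\mu\rangle\langle r_\mu|-v\,|\ell_\mu\rangle\langle\ell_\mu| .
\end{aligned}}\tag{24}
$$

The algebraic form of the last two lines is that of Powell's symmetric update of a matrix [16].

Both new terms are symmetric, because $\langle r_A|g_A\rangle$ and $v$ depend only on $P^2$. The rule on $\gamma_5$ gives $K_Ag_V=K_Vg_A=0$. By Eq. (23), the second and third terms of $K_A$ cancel when acting on $g_A$, and those of $K_V$ cancel when acting on $g_V$. What remains is

$$
K_Ag_A=r_A,\qquad K_Vg_V=P_\mu r_\mu=r_V .\tag{25}
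$$

Comparison with Eq. (19) shows that **the kernel (24) satisfies both identities (12) exactly**. No expansion in $P$ or $m$ has been made, and $E$ and $M$ were arbitrary. The conditions (8) can therefore be imposed without affecting the identities. The added terms are separable, so the residue of the exchanged pion is unchanged. By Eqs. (20)–(22) they also leave the two-pion discontinuity unchanged.

The construction carries over to the other channels considered in Ref. [4]. For the isoscalar vector channel one replaces $K_t$ by $-3K_t$ and omits $K_2$. In the $u\bar s$ channel one has $K^{(0)}=K_g$, $r_A=\Sigma_\pi[S](p_+)\gamma_5$ and $r_V=\Sigma_\pi[S](p_+)$, and the bra in Eq. (10) also exchanges the flavors. For $m_s\ne m$ both residuals are removed by terms of the form $K_A$, with $\ell\propto\gamma_5w$ and $\ell\propto w$ respectively.

## IV. Analytical Procedure and Results

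### A. Technical details

We consider solutions with the following two properties.

(a) The propagators and $E$ are analytic in a strip $|\mathrm{Im}\,p|<h$ with $h>M$. The propagators approach their tree-level form at large momenta, and $B_0$ falls faster than any power. The functions $\sigma_V$ and $\sigma_S$ are positive for real momenta, and $F$ and $Z$ are non-zero.

(b) There are no accidental zero modes. This means that the linearisation of Eqs. (3)–(7) at fixed $E$ is invertible at $m=M=0$. It also means that at $P=0$ the Goldstone mode is the only solution of the homogeneous BSE in the isovector channels considered.

Section III uses only (a). Property (b) is the usual condition for perturbation theory around the chiral limit. For orientation, the quark poles reported in Ref. [4] correspond to $2h\approx1$ GeV.

Chiral logarithms arise from the dependence of $D$ on $M$. Let $\varphi(q)$ be smooth and falling at infinity, with angular average $\bar\varphi(q^2)$. Then

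$$
\int_q\left[\frac1{q^2+M^2}-\frac1{q^2}\right]\varphi(q)
=-\frac{M^2}{16\pi^2}\int_0^\infty\frac{dx\,\bar\varphi(x)}{x+M^2}
=F^2\xi\,\varphi(0)+O(M^2).\tag{26}
$$

The last step follows from $\bar\varphi(x)=\varphi(0)+O(x)$.

We perturb around the full solution at $m=M=0$, which already contains the massless pion loops to all orders. Second-order terms are $O(\xi^2)$ and are absorbed in $O(M^2)$. Below, $\delta$ denotes the term linear in $\xi$ at $m=0$.

### B. Results for the propagator functions

By Eq. (26), the explicit change of the pion loop is $3\xi B^2\gamma_5S\gamma_5$. The linearised quark SDE is therefore

$$
-S^{-1}\,\delta S\,S^{-1}-\Sigma_g[\delta S]-\Sigma_\pi[\delta S]-\delta_\Delta\Sigma_g=3\xi B^2\gamma_5S\gamma_5 ,\tag{27}
$$

where $\delta_\Delta\Sigma_g$ stems from the change of the gluon propagator.

We claim that the solution is $\delta S=-\frac32\xi\sigma_S$ with $\delta S_s=\delta\Delta=0$. This choice leaves every $\sigma_V$ unchanged, so by Eq. (4) it solves the linearised gluon and strange-quark equations. The maps $\Sigma_g$ and $\Sigma_\pi$ do not mix scalar and vector parts. The scalar part of Eq. (7) at $m=0$ thus reads

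$$
\Sigma_g[\sigma_S]+\Sigma_\pi[\sigma_S]=B .
$$

With Eq. (2), the left-hand side of Eq. (27) becomes

$$
\tfrac32\xi\,(\sigma_SS^{-2}+B)=3\xi\,\frac{B^2}{W}S^{-1}=3\xi B^2\gamma_5S\gamma_5 ,\tag{28}
$$

as required. By (b) this solution is the only one.

A quark mass adds terms of order $m$, uniformly for small $M$. Marking chiral-limit functions by 0, we find at every fixed momentum

$$
\sigma_S=\sigma_S^0\left(1-\tfrac32\xi\right)+O(m,M^2),\qquad \sigma_V=\sigma_V^0+O(m,M^2).\tag{29}
$$

To the same accuracy,

$$
\frac BA=\frac{B_0}{A_0}\left(1-\tfrac32\xi\right),\qquad A=A_0\left(1+3\xi\,\frac{B_0^2}{W_0}\right).\tag{30}
$$

The logarithm rescales the whole mass function by one factor, and it is absent from the gluon propagator. Its coefficient is the one that chiral perturbation theory gives for the condensate [1]. It depends on the interaction only through the self-consistent value of $F$. Without the pion loop the right-hand side of Eq. (27) vanishes, so quark loops in the gluon polarisation alone produce no such term.

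For $M=140$ MeV, $F=92$ MeV and $\Lambda=1$ GeV one has $-\frac32\xi\approx0.09$. This number depends on the scale in the logarithm. It nevertheless indicates an effect on the mass function comparable in size to the ten percent found for the gluon polarisation in Ref. [4].

### C. Results for mesons: the pseudoscalar channel

The terms $K_2$ and $K_V$ do not act in this channel, so the kernel is regular at $P=0$ even for $M=0$. We first derive the Goldberger–Treiman and Gell-Mann–Oakes–Renner relations for our kernel, along the lines of Ref. [3]. The pion wave function and decay constant are defined near the mass shell by

$$
2N_c\langle\chi_\pi|G^{-1}\chi_\pi\rangle\simeq P^2+m_\pi^2,\qquad
f_\pi P_\mu=-N_c\langle i\gamma_\mu\gamma_5|\chi_\pi\rangle .\tag{31}
$$

Let $m=0$ and let $M$ be small. Define the axialvector solution $\chi^R_\mu=S\Gamma^R_\mu S$ at $P=0$ by

$$
\Gamma^R_\mu=i\gamma_\mu\gamma_5+(K_g+K_t+K_c)\chi^R_\mu .\tag{32}
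$$

The term $K_A$ drops out because $\ell$ and $r_A$ are rotationally invariant at $P=0$. By Eq. (13), the function

$$
\psi=g_A-P_\mu\chi_\mu^R=2\sigma_S\gamma_5-P_\mu(\chi^R_\mu-\partial_\mu S_V\gamma_5)+\dots\tag{33}
$$

is annihilated by $G^{-1}$ up to terms of second order in $P$. The pion is therefore massless. Now set

$$
f^2=\frac{N_c}8\,\langle i\gamma_\mu\gamma_5|\chi^R_\mu-\partial_\mu S_V\gamma_5\rangle .\tag{34}
$$

To lowest order in $P$, Eq. (33) gives $-N_c\langle i\gamma_\mu\gamma_5|\psi\rangle=2f^2P_\mu$. The symmetry of $K$ and Eq. (13) then give

$$
2N_c\langle\psi|G^{-1}\psi\rangle=2N_c\langle i\gamma\cdot P\gamma_5|\psi\rangle=4f^2P^2 .
$$

Comparing with Eq. (31), we find $\chi_\pi=\psi/2f$ and $f_\pi=f$. In the chiral limit the bound-state amplitude at $P=0$ is thus $\gamma_5B_0/F$. This agrees with the vertex used in the loops, apart from the conventional factor $i$.

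For $m\neq0$ we insert Eq. (13) into $\langle g_A|G^{-1}\chi_\pi\rangle=0$ and obtain $f_\pi m_\pi^2=2mN_c\langle\gamma_5|\chi_\pi\rangle$. It follows that

$$
m_\pi^2=\frac{2m\,\mathcal C(M)}{f^2(M)}+O(m^2),\qquad f_\pi=f(M)+O(m),\qquad
\mathcal C(M)=4N_c\int_k\sigma_S\Big|_{m=0}.\tag{35}
$$

The remainders are uniform for small $M$, because each pion loop in this channel contains a single propagator and $D(q)\le1/q^2$ is locally integrable.

We can now impose $M=m_\pi$. At $m=0$ this gives $M=0$. For small $m>0$, the continuous function $m_\pi^2-M^2$ is positive at $M=0$. By Eq. (35) it is negative once $M^2$ exceeds a fixed multiple of $m$. A self-consistent mass therefore exists, and it satisfies $M^2=O(m)$.

It remains to find the logarithm in $f$. Since $\delta S_V=0$, Eqs. (32) and (34) and the symmetry of the kernel give

$$
\delta f^2=\frac{N_c}{8}\left[\langle\Gamma^R_\mu|\delta G_0\,\Gamma_\mu^R\rangle+\langle\chi^R_\mu|(\delta K_t+K_c)\chi^R_\mu\rangle\right].
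$$

By Eq. (29) the first bracket is $-3\xi\int_k\sigma_S\,\mathrm{tr}[\Gamma^R_\mu\Gamma^R_\mu S]$. By Eq. (26) we have $\delta K_t\chi=\xi B^2\gamma_5\chi\gamma_5$. Using $S\gamma_5S=\gamma_5/W$, these two contributions add up to $\xi I$, where

$$
I=\int_k\mathrm{tr}\left[\sigma_S^2\,\Gamma^R_\mu\gamma_5\Gamma^R_\mu\gamma_5-3\sigma_S\,\Gamma^R_\mu\Gamma^R_\mu S\right]_{m=M=0}.\tag{36}
$$

The Ward–Takahashi identities leave the contact term free. We fix it by matching to current algebra, choosing

$$
a_\mu=\frac{4\,w\,\chi_\mu^{R\dagger}}{\int_kw\,\mathrm{tr}[\chi^{R\dagger}_\nu\chi^R_\nu]}\Bigg|_{m=M=0},\qquad
c=-\frac{4F^2}{N_c}-\frac I4 .\tag{37}
$$

Then $\langle a_\mu|\chi_\nu^R\rangle=\delta_{\mu\nu}$, so that

$$
\delta f^2=\frac{N_c}8\,\xi\,(I+4c)=-2\xi F^2 .\tag{38}
$$

The pointlike limit provides a check. For constant $B$, $A=1$ and $\Gamma^R_\mu=i\gamma_\mu\gamma_5$, a symmetry-preserving regulator gives $F^2=4N_c\int_k\sigma_S^2$ and $I=-64\int_k\sigma_S^2$. Hence $c=0$. The graphs give the correct coefficient by themselves in that limit, and $K_c$ only compensates for the dressing of the quark and its vertex.

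Combining Eqs. (29), (35) and (38), with $\xi$ evaluated at $M=m_\pi$, we arrive at

$$
\boxed{\;m_\pi^2=\frac{2m\,\mathcal C(0)}{F^2}\left[1+\tfrac12\xi+O(m)\right],\qquad f_\pi=F\left[1-\xi+O(m)\right].\;}\tag{39}
$$

These are the logarithms of two-flavor chiral perturbation theory [1]. The relation $f_\pi^2m_\pi^2=2m\,\mathcal C(0)[1-\frac32\xi+O(m)]$ holds for every value of $c$. Only the division of this logarithm between $f_\pi$ and $m_\pi$ uses the matching (37).

### D. Results for mesons: the vector channel

Let $\chi_\mu=G\,i\gamma_\mu$ and $s=-P^2$. For on-shell pions, $q_\pm^2=-m_\pi^2$, we define the form factor by

$$
N_c\langle t_q|\chi_\mu\rangle=2Z\,q_\mu F_\pi(s).\tag{40}
$$

A term proportional to $P_\mu$ is excluded because $t_q$ is odd in $q$ and $q\cdot P=0$. The kernel is regular at $P=0$, so Eq. (13) gives $\chi_\mu=\partial g_V/\partial P_\mu$ there. Equation (17) then yields

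$$
F_\pi(0)=1 .\tag{41}
$$

Now take $4m_\pi^2<s<4h^2$ in the rest frame, and let $\beta=(1-4m_\pi^2/s)^{1/2}$. Superscripts $\pm$ denote values at $s\pm i0$. By appendix B, only $K_2$ is discontinuous. The two-particle cutting rule [17] replaces $\int_qD(q_+)D(q_-)$ in the discontinuity by $i\beta/8\pi$ times the average over spatial $q$ with $|\mathbf q|^2=s\beta^2/4$.

We write $t_q=\hat q_it_i+(\text{higher partial waves})$. On states of spin one,

$$
K^+-K^-=2i\beta\kappa\,|t_i\rangle\langle t_i|,\qquad\kappa=-\frac{N_c}{24\pi Z^2}.\tag{42}
$$

The P-wave $\pi\pi$ amplitude $\mathcal A$ and the correlator $\Pi_V$ of the isospin current are given by

$$
\mathcal A\,\delta_{ij}=\kappa\,\langle t_i|G\,t_j\rangle,\qquad
-s\,\Pi_V\,\delta_{ij}=\frac{N_c}2\langle i\gamma_i|\chi_j\rangle .
$$

The subtractions needed in $\Pi_V$ do not affect its discontinuity. We insert Eq. (42) into $G^+-G^-=G^-(K^+-K^-)G^+$ and use $N_c\langle t_i|\chi_j\rangle=2Z|\mathbf q|F_\pi\delta_{ij}$. This gives

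$$
\mathcal A^+-\mathcal A^-=2i\beta\,\mathcal A^-\mathcal A^+,\qquad
F_\pi^+-F_\pi^-=2i\beta\,\mathcal A^-F_\pi^+,\qquad
\Pi_V^+-\Pi_V^-=\frac{i\beta^3}{24\pi}F_\pi^-F_\pi^+ .\tag{43}
$$

The last relation uses the symmetry of $K$.

All three functions are real below threshold, so their two boundary values are complex conjugates. With a real phase shift $\delta_1$ we therefore obtain

$$
\boxed{\;\beta\mathcal A=e^{i\delta_1}\sin\delta_1,\qquad \arg F_\pi=\delta_1\ (\mathrm{mod}\ \pi),\qquad
\mathrm{Im}\,\Pi_V=\frac{\beta^3}{48\pi}|F_\pi|^2 .\;}\tag{44}
$$

Elastic unitarity, Watson's theorem and the two-pion spectral function thus hold exactly. The threshold is set by the bound-state pion, and its charge is one. Since $|\beta\mathcal A|\le1$, a vector meson above threshold which couples to two pions cannot be a pole on the real axis.

## V. Summary and Conclusions

We have constructed a truncation which combines quark loops in the gluon polarisation with the pion cloud and the two-pion decay channel. Its kernel, Eq. (24), is explicit and symmetric, and it has no kinematic pole at $P^2=0$. It satisfies the vector and axialvector identities together, which the kernels of Refs. [5–9] do not. The exchanged pion has the mass of the bound state and is massless in the chiral limit.

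For regular solutions the leading quark-mass dependence follows in closed form, to all orders in the pion-quark coupling. The logarithms in the quark propagator and in $f_\pi^2m_\pi^2$ are predictions of the scheme. One matched constant then gives those of $f_\pi$ and $m_\pi$ separately. The terms which restore the identities carry no two-pion cut, so the vector channel is exactly unitary with the correct pion charge.

The scheme has limitations. We have assumed, and not proved, that a solution with properties (a) and (b) exists at physical couplings. The completion of the kernel is not unique. The identities, the coefficients of the logarithms, and Eqs. (41) and (44) do not depend on the function $w$, but the values of the $\rho$ mass and width will. We make no claim about the logarithms of other observables, such as the $\rho$ mass or the pion charge radius, and kaon and $\eta$ loops are omitted. A numerical study would need to add only terms of finite rank to the types of graph already treated in Refs. [7–9].

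## Appendix A: The two-pion kernel

With $V^a=i\gamma_5\tau^aE$, the pion loop in the quark self-energy is $-V^aSV^bD^{ab}$. A variation $\delta S=\tau^c\chi$ changes the inverse pion propagator $H$ through its quark loop,

$$
\delta H^{ab}=N_c\,\mathrm{Tr}[\delta S\,V^bSV^a]+(a\leftrightarrow b).
$$

Let the pions $a$ and $b$ carry the momenta $q_+$ and $q_-$. The quark between the two vertices has momentum $k-q$ in the first term and $k+q$ in the second. Hence

$$
\delta H^{ab}=-N_c\left[\mathrm{tr}(\tau^c\tau^b\tau^a)\langle u_q|\chi\rangle+\mathrm{tr}(\tau^c\tau^a\tau^b)\langle u_{-q}|\chi\rangle\right]=2iN_c\,\epsilon^{abc}\langle t_q|\chi\rangle .\tag{A1}
$$

We use $\delta D=-D\,\delta H\,D$, $V^aSV^b=-\tau^a\tau^bu_q$ and $\epsilon^{abc}\tau^a\tau^b=2i\tau^c$. The resulting change of the self-energy is

$$
\delta\Sigma=4N_c\,\tau^c\int_qD(q_+)D(q_-)\,u_q\,\langle t_q|\chi\rangle .\tag{A2}
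$$

Since $t_q$ is odd in $q$, we may replace $u_q$ by $t_q/2$. Taking $-\delta\Sigma/\delta S$ and normalising each of the four amplitudes to $E/\sqrt Z$ gives Eq. (15).

## Appendix B: The kernel in the complex plane

Let the relative momenta be real and let $|\mathrm{Im}P|<2h$. In Eqs. (11), (14), (20) and (21), including the integral which defines $z(q_+,P)$, every argument of $S$ and $E$ has an imaginary part of modulus at most $|\mathrm{Im}P|/2$. The gluon and pion propagators have real arguments. By (a) these expressions are analytic in $P$.

The domain is star-shaped, so $r_\mu$ is analytic as well. An analytic covariant vector built from $P$ alone equals $P_\mu$ times an analytic function of $P^2$. Hence $v$ and $n_V$ are regular at $P^2=0$.

In $K_2$ the pion poles lie at $q_4=\pm i(\sqrt{\mathbf q^2+M^2}\pm\sqrt s/2)$. For $s>4M^2$ two of them cross the real axis, and the $q_4$ contour must be deformed around them. The displacement is less than $\sqrt s/2<h$, so no singularity of $S$ or $E$ is met. The only discontinuity for $s<4h^2$ is thus the two-pion pinch used in Eq. (42).

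Shifting the integration variable in Eq. (23) gives

$$
n_A=8e^{-P^2/4\Lambda^2}\int_kw\,\sigma_S\cosh\frac{k\cdot P}{\Lambda^2},\qquad
P_\mu n_V=-8e^{-P^2/4\Lambda^2}\int_kw\,\sigma_V\,k_\mu\sinh\frac{k\cdot P}{\Lambda^2}.\tag{B1}
$$

Positivity of $\sigma_S$ and $\sigma_V$ implies $n_A>0$ and $n_V<0$ for all real $P$.

For bounded complex $P$ and large $\Lambda$, the region $|k|>\Lambda^{3/2}$ gives an exponentially small contribution. In the remaining region $k\cdot P/\Lambda^2$ tends to zero uniformly. Therefore $n_A(P^2)/n_A(0)$ and $n_V(P^2)/n_V(0)$ tend to one uniformly for $|P^2|\le4h^2$. We fix $\Lambda$, independently of $m$, large enough that neither function vanishes in this disc. In the $u\bar s$ channel the scalar normalisation grows like $(m_s-m)\Lambda^2$ and is likewise non-zero for large $\Lambda$.

Finally we turn to convergence. At large $p$ the factors $E$ restrict the integrals in Eqs. (20) and (21) to $k\approx-p$ or $q\approx\pm2p$. There $D=O(p^{-2})$ and $S=O(p^{-1})$, so the residuals fall at least like $p^{-3}$. The functions $g_A$, $g_V$ and $\chi$ fall at least like $p^{-2}$. All brackets in Eq. (24) therefore converge absolutely.

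The difference $\chi^R_\mu-\partial_\mu S_V\gamma_5$ in Eq. (34) solves a BSE whose inhomogeneous term is $(\partial G^{-1}/\partial P_\mu)\,2\sigma_S\gamma_5$ at $P=0$. This term is $O(p^{-3})$. The difference is therefore $O(p^{-5})$, and $f^2$ is finite.

## References

[1] J. Gasser and H. Leutwyler, Annals Phys. **158**, 142 (1984).

[2] H. J. Munczek, Phys. Rev. D **52**, 4736 (1995).

[3] P. Maris, C. D. Roberts and P. C. Tandy, Phys. Lett. B **420**, 267 (1998).

[4] C. S. Fischer, P. Watson and W. Cassing, Phys. Rev. D **72**, 094025 (2005), hep-ph/0509213.

[5] C. S. Fischer, D. Nickel and J. Wambach, Phys. Rev. D **76**, 094009 (2007), arXiv:0705.4407.

[6] C. S. Fischer and R. Williams, Phys. Rev. D **78**, 074006 (2008), arXiv:0808.3372.

[7] R. Williams, Phys. Lett. B **798**, 134943 (2019).

[8] Á. S. Miramontes and H. Sanchis-Alepuz, Eur. Phys. J. A **55**, 170 (2019), arXiv:1906.06227.

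[9] Á. S. Miramontes, H. Sanchis-Alepuz and R. Alkofer, Phys. Rev. D **103**, 116006 (2021), arXiv:2102.12541.

[10] Á. S. Miramontes, A. Bashir, C. S. Fischer and P. Roig, arXiv:2607.12918.

[11] J. Wessely and M. Q. Huber, arXiv:2610.40390.

[12] W. Heupel and R. Williams, arXiv:2612.48456.

[13] M. Oertel, M. Buballa and J. Wambach, hep-ph/0008131.

[14] E. N. Nikolov, W. Broniowski, C. V. Christov, G. Ripka and K. Goeke, Nucl. Phys. A **608**, 411 (1996), hep-ph/9602274.

[15] S.-X. Qin and C. D. Roberts, Chin. Phys. Lett. **38**, 071201 (2021), arXiv:2009.13637.

[16] M. J. D. Powell, in *Nonlinear Programming*, edited by J. B. Rosen, O. L. Mangasarian and K. Ritter (Academic Press, New York, 1970), p. 31.

[17] R. E. Cutkosky, J. Math. Phys. **1**, 429 (1960).
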